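\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Obs}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title{A convolution theorem for jumps\\ under infinite activity and hidden volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of the jumps of a process observed at the times $i/n$
of $[0,1]$. Cl\'ement, Delattre and Gloter proved a convolution theorem for this
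problem when the process is a scalar elliptic diffusion with smooth coefficients
and finitely many jumps. We prove one for equations with Lipschitz coefficients,
in any dimension, with jumps of arbitrary activity, and with an unobserved
volatility factor that may be correlated with the process and jump with it. The
conclusion is also stronger: the residual term is independent of the positions
of the jumps in their sampling intervals. The intermediate result is a
Bernstein--von Mises property in total variation, which replaces the LAMN
property. We deduce lower bounds for sums over infinitely many jumps, and a
criterion under which such a sum cannot be estimated at rate $\sqrt n$.
Threshold estimators attain the bound for the jumps.
\end{abstract}

\section{Introduction}

Much of the high frequency statistics of discontinuous processes uses a large
increment as a substitute for a jump. This is the principle of threshold
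estimators \cite{Mancini} and of realized power variations \cite{Jacod,JP}. For
an It\^o semimartingale $X$ with volatility $\sigma$, sampled with step $1/n$,
the error made at a jump time $S_k$, multiplied by $\sqrt n$, converges to
\begin{equation}\label{EZ}
Z_k=\sqrt{U_k}\,\sigma_{S_k-}N_k^-+\sqrt{1-U_k}\,\sigma_{S_k}N_k^+ .
\end{equation}
Here $U_k$ is uniform and describes the position of $S_k$ in its sampling
interval, and $N_k^\pm$ are standard Gaussian. This limit theorem holds in any
dimension, with stochastic volatility, and whatever the activity of the jumps.

The matching lower bound is due to Cl\'ement, Delattre and Gloter
\cite[Theorem 2.1]{CDG}, in a much smaller model. They consider
\begin{equation}\label{ECDG}
X_t=x_0+\int_0^tb(s,X_s)\,ds+\int_0^ta(s,X_s)\,dW_s
+\sum_{T_k\le t}c(X_{T_k-},\Lambda_k),
\end{equation}
where $X$ is scalar, the jumps are finite in number, and the times and marks have
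densities. The coefficients are smooth, $\partial_\lambda c\neq0$, and $a$ and
$|1+\partial_xc|$ are bounded away from zero. They show that any limit law of the
normalized error of an estimator is the law of $Z+R$, where $R$ is independent of
$(N^-,N^+)$ given the driving variables and $U$. Their proof goes through a LAMN
property, obtained by Malliavin calculus.

Other efficiency bounds involving jumps have been obtained since. Li, Todorov and
Tauchen \cite{LTT} treat the slope of a linear relation between the jumps of two
processes. Koike \cite{Koike} computes the Fisher information for the size of a
jump under microstructure noise, and this bound is attained in \cite{BNW}.
Parameters of the law of the process are studied in \cite{OU,BC}, and rates for
two methods of recovering the jump part of a L\'evy process are given in
\cite{GI}. For the random jumps themselves, observed without noise, we know of no
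convolution theorem more general than that of \cite{CDG}.

We improve that theorem in three directions.

First, the model is larger. The process is multidimensional, the coefficients are
only Lipschitz, and the jumps may have infinite activity and infinite variation.
No invertibility of the jump map is required. When the whole state is observed,
the diffusion coefficient may be degenerate. The state may also contain an
unobserved component, so that stochastic volatility with leverage and common jumps
is covered. Moreover, the law of the model may be replaced by any law absolutely
continuous with respect to it.

Second, the conclusion is stronger, even for \eqref{ECDG}. We show that $R$ is
independent of the whole triple $(U,N^-,N^+)$. Conditionally on the path, the
limit is therefore a convolution with the Gaussian scale mixture \eqref{EZ}. One
consequence is that, when the volatility jumps with $X$, no estimator has a limit
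that is Gaussian given the path.

Third, we obtain a lower bound for $\sum_{s\le1}f(\Delta X_s)$ when this sum has
infinitely many terms. It shows that the power variations of \cite{Jacod} remain
efficient under infinite activity. It also reveals a threshold with no analogue
under finite activity. For the sum of a Brownian motion and a symmetric
$\beta$-stable process, $\sum_s|\Delta X_s|^p$ can be estimated at rate $\sqrt n$
if and only if $p>1+\beta/2$.

We do not expand a likelihood. We study the conditional law of the unobserved
quantities given the data, as Ivanovs and Podolskij \cite{IP} do for the supremum
of a self-similar L\'evy process. The mechanism is that an absolutely continuous
law is almost invariant, in total variation, under a map close to the identity in
a Sobolev norm. The flow of the equation over a fraction of a sampling interval is
such a map. The randomness of the jump therefore hides everything else that
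happens in that interval. The invariance property is of the type proved in
\cite{ABP}, the Sobolev regularity of Lipschitz flows goes back to \cite{BH}, and
the idea of giving additional observations to the statistician is already used in
\cite{CDG}.

Section~\ref{Sconv} contains the model and the lower bounds. The
Bernstein--von Mises property is stated in Section~\ref{SBvM}, and estimators
attaining the bounds are given in Section~\ref{Sest}. Section~\ref{Sproof}
gathers the proofs.

\section{Convolution theorem}\label{Sconv}

\subsection{Notation}

Let $d,r\ge1$, $q\ge0$ and $m=d+q$. Let $(\Omega,\F,\PP)$ be the canonical
(standard Borel) space of an $r$-dimensional Brownian motion $W$ and of an
independent Poisson measure $\mu$ on $[0,1]\times E$ with intensity
$dt\,\nu(du)$. The space $E$ is Polish, $\nu$ is $\sigma$-finite, and $E$ is the
disjoint union of two Borel sets $E_0,E_1$ with $\nu(E_1)<\infty$. We write
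$\wt\mu$ for the compensated measure. The process $Y=(X,V)$, with values in
$\R^d\times\R^q$, solves
\begin{equation}\label{Emodel}
\begin{split}
Y_t=y_0&+\int_0^tb(s,Y_s)\,ds+\int_0^ta(s,Y_s)\,dW_s\\
&+\int_0^t\!\!\int_{E_0}c(Y_{s-},u)\,\wt\mu(ds,du)
+\int_0^t\!\!\int_{E_1}c(Y_{s-},u)\,\mu(ds,du).
\end{split}
\end{equation}
Superscripts $X$ and $V$ denote the first $d$ and the last $q$ rows, and
$\sigma_t=a^X(t,Y_t)$. The component $V$ is not observed, and is absent if $q=0$.
An \emph{estimator} is a measurable function of $(X_{i/n})_{0\le i\le n}$. It may
depend on the model.

Throughout, $\Q$ is an arbitrary probability on $\F$ with $\Q\ll\PP$. It is the
law under which the data are generated.

Let $(S_k)_{k\ge1}$ be random variables with values in $(0,1)\cup\{\infty\}$,
whose finite terms are distinct jump times of $X$. They need not be stopping
times. With $i_k=\lfloor nS_k\rfloor$, we set
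\[
J_k=\Delta X_{S_k},\qquad \ol J{}^n_k=X_{(i_k+1)/n}-X_{i_k/n}.
\]
On an auxiliary space, let $\theta_k=(U_k,N_k^-,N_k^+)$, $k\ge1$, be independent
with law
\[
\gamma=\mathrm{Unif}[0,1]\otimes\mathcal N(0,I_r)\otimes\mathcal N(0,I_r).
\]
We denote by $\wt\E$ the expectation on the product of $(\Omega,\F,\Q)$ with this
space, and define $Z_k$ by \eqref{EZ}. If $S_k=\infty$, we put $i_k=\infty$ and
$J_k=\ol J{}^n_k=Z_k=0$. The space $(\R^d)^{\mathbb N}$ carries the product
topology. Stable convergence is understood with respect to $\F$.

\subsection{Main result}

We use three assumptions.

\medskip\noindent
\textbf{H1} (\emph{Lipschitz coefficients}). The functions $b$ and $c$ are Borel
and $a$ is continuous. The quantities $\sup_t|b(t,0)|$ and
$\int_{E_0}|c(0,u)|^2\nu(du)$ are finite, and for all $t,y,y'$,
\[
|b(t,y)-b(t,y')|^2+|a(t,y)-a(t,y')|^2+\int_{E_0}|c(y,u)-c(y',u)|^2\nu(du)
\le C|y-y'|^2 .
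\]

\noindent
\textbf{H2} (\emph{Absolutely continuous jumps}). Let $\nu_y$ be the restriction
of $\nu$ to $\{u:c^X(y,u)\ne0\}$. For every $y$, the image of $\nu_y$ under
$c^X(y,\cdot)$ is absolutely continuous on $\R^d$.

\medskip\noindent
\textbf{H3} (\emph{Hidden component}). If $q\ge1$, the following hold.
\begin{enumerate}
\item[(i)] The matrix $aa^*(t,y)$ is invertible for every $(t,y)$.
\item[(ii)] There are a Polish space $E'$ with a probability $\pi$, and Borel maps
$\eta:\R^m\times E\to E'$ and $\psi:\R^m\times\R^d\times E'\to\R^q$, such that
\[
c^V(y,u)=\psi\bigl(y,c^X(y,u),\eta(y,u)\bigr)\qquad\text{whenever }c^X(y,u)\ne0 .
\]
For every $e$, the map $\psi(\cdot,\cdot,e)$ is locally Lipschitz. For every $y$,
the image of $\nu_y$ under $(c^X(y,\cdot),\eta(y,\cdot))$ is absolutely continuous
with respect to $dx\,\pi(de)$.
\end{enumerate}

When $q=0$, only H1 and H2 are needed, and $a$ may vanish. On $E_1$, H1 asks
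nothing of $c$ beyond measurability. Some condition like H2 is unavoidable, since
jumps with finitely many possible values are recovered exactly by rounding.
Condition H3(i) gives $V$ some noise of its own, and allows its correlation with
$X$. Condition H3(ii) allows $V$ to be continuous, or to jump by a Lipschitz
function of $\Delta X$, or to jump by an amount given which $\Delta X$ still has a
density (take $\eta=c^V$). Jumps of $V$ alone are restricted only by H1.

\begin{theo}\label{Tmain}
Assume \textup{H1--H3}. Let $\wt J^n$ be any sequence of estimators of
$J=(J_k)_{k\ge1}$. The following hold under $\Q$.
\begin{enumerate}
\item[(i)] If $\sqrt n(\wt J^n-J)$ is tight, every subsequence has a further
subsequence along which
\[
\sqrt n(\wt J^n-J)\longrightarrow Z+R\qquad\text{stably in law},
\]
where $(U_k,N_k^-,N_k^+)_{k\ge1}$ is independent of $(\F,R)$. In particular, any
limit in law of $\sqrt n(\wt J^n-J)$ is the law of such a sum.
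\item[(ii)] Let $K\ge1$, and let $w:(\R^d)^K\to[0,\infty)$ have closed, convex and
symmetric sublevel sets. Then, without any assumption on $\wt J^n$,
\[
\liminf_{n\to\infty}\E_\Q\,w\bigl(\sqrt n(\wt J^n_k-J_k)_{k\le K}\bigr)
\ge\wt\E\,w\bigl((Z_k)_{k\le K}\bigr).
\]
\item[(iii)] The sequence $\sqrt n(\wt J^n-J)$ converges in law to $Z$ if and only
if $\sqrt n(\wt J^n-\ol J{}^n)\to0$ in probability. The convergence is then stable.
\end{enumerate}
\end{theo}

An estimator satisfying the equivalent conditions in (iii) is called
\emph{efficient}.

\begin{rem}
Theorem~\ref{Tmain} contains Theorem 2.1 and Corollary 2.1 of \cite{CDG}. Take
$d=r=1$, $q=0$, $E=E_1=\R$, and let $\nu$ be the standard Gaussian law. Then H1
holds, and $\partial_\lambda c\ne0$ gives H2. Given the number of jumps, the times
and marks in \eqref{ECDG} have densities. Hence the law $\Q$ of
$(W,\sum_k\delta_{(T_k,\Lambda_k)})$ is absolutely continuous with respect to
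$\PP$. Other choices of $\Q$ give path-dependent drifts and jump intensities.
\end{rem}

\begin{rem}
In \cite{CDG} the variable $R$ may depend on $U$. This leaves open the possibility
that $Z+R$ is Gaussian given $\F$. Theorem~\ref{Tmain} excludes it on the event
where $\sigma\sigma^*$ jumps at $S_k$. Indeed, given $\F$, some linear form of
$Z_k$ is then a nontrivial Gaussian scale mixture, so it is not Gaussian. By
Cram\'er's decomposition theorem, adding an independent variable cannot make it
Gaussian.
\end{rem}

\begin{rem}
The theorem can be localized. Suppose that $\Omega_M\uparrow\Omega$ almost surely,
and that on $\Omega_M$ a process and its diffusion coefficient coincide with those
of a model satisfying H1--H3. It suffices to apply the theorem under
$\Q(\cdot\mid\Omega_M\setminus\Omega_{M-1})$ and to extract diagonally. Replacing
$\sqrt v$ by $\sqrt{v\vee M^{-1}}$, we thus cover the Heston model with Gaussian
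price jumps and simultaneous exponential variance jumps \cite{DPS}, provided the
variance stays positive and the correlation lies in $(-1,1)$.
\end{rem}

\begin{rem}
Condition H3(i) cannot be dropped, so the theorem is false for general It\^o
semimartingales with absolutely continuous jumps. Take $d=q=r=1$, $E=E_1=[0,1]$
with Lebesgue measure, and
\[
b=0,\qquad a(t,x,v)=(v,0)^*,\qquad c(y,u)=(u/M,u),\qquad y_0=(0,1).
\]
All the other assumptions hold. Let $\Q$ be $\PP$ conditioned on there being a
single jump, occurring before time $1/2$. On $[1/2,1]$, $X$ is a Brownian motion
with diffusion coefficient $1+MJ_1\in[1,2]$. The realized volatility on this
interval gives an estimator with $n\E_\Q(\wt J^n_1-J_1)^2\le C/M^2$, where $C$ is
absolute. Since $\wt\E Z_1^2\ge1$, assertion (ii) fails for large $M$.
\end{rem}

We turn to sums over all the jumps. Let $f:\R^d\to\R$ vanish at $0$ and be of
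class $C^1$ on $\R^d\setminus\{0\}$. Assume that
\begin{equation}\label{Ef}
y\mapsto\int_E\bigl(|f(c^X(y,u))|\wedge1\bigr)\nu(du)\quad\text{is locally bounded.}
\end{equation}
This follows from H1 if $f(x)=O(|x|^2)$ near $0$. It ensures that
$F=\sum_{s\le1}f(\Delta X_s)$ converges absolutely. Let $(S_k)$ enumerate all the
jumps of $X$, and set, omitting the terms with $S_k=\infty$,
\[
\Sigma_f=\sum_k\bigl(|\sigma_{S_k-}^*\nabla f(J_k)|^2+|\sigma_{S_k}^*\nabla f(J_k)|^2\bigr),
\qquad Z_f=\sum_k\nabla f(J_k)\cdot Z_k .
\]
The second series converges almost surely on $\{\Sigma_f<\infty\}$.

\begin{theo}\label{Tfunc}
Assume \textup{H1--H3} and \eqref{Ef}. Let $\wt F^n$ be any sequence of estimators.
\begin{enumerate}
\item[(i)] On $\{\Sigma_f=\infty\}$, we have $\sqrt n|\wt F^n-F|\to\infty$ in
$\Q$-probability.
\item[(ii)] If $\sqrt n(\wt F^n-F)$ is tight under $\Q$, then $\Sigma_f<\infty$
$\Q$-almost surely. Every subsequence then has a further subsequence along which
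$\sqrt n(\wt F^n-F)$ converges stably to $Z_f+R$, where
$(U_k,N_k^-,N_k^+)_{k\ge1}$ is independent of $(\F,R)$.
\end{enumerate}
\end{theo}

\section{Bernstein--von Mises property in an augmented experiment}\label{SBvM}

Fix $K\ge1$ and integers $\ell_n\ge1$. If $q\ge1$, we require that
$\ell_n\to\infty$, at any speed. Put
\[
I_n=\bigcup_{k\le K:\,S_k<\infty}\Bigl[\frac{i_k}n,\frac{i_k+\ell_n}n\Bigr),\qquad
\Obs_n=\Bigl((X_{i/n})_{0\le i\le n},\ (i_k)_{k\le K},\ (Y_t1_{t\notin I_n})_{t\le1}\Bigr).
\]
Thus $\Obs_n$ contains the data, the intervals in which the $K$ jumps occur, and
the full path of $(X,V)$ outside short windows. For $S_k<\infty$, define
\[
\theta^n_k=(U^n_k,N^{n,-}_k,N^{n,+}_k)
=\biggl(nS_k-i_k,\ \frac{W_{S_k}-W_{i_k/n}}{\sqrt{S_k-i_k/n}},\
\frac{W_{(i_k+1)/n}-W_{S_k}}{\sqrt{(i_k+1)/n-S_k}}\biggr).
\]
We write $\|\cdot\|$ for the variation norm of a measure, normalized to be the
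$L^1$ norm on densities.

\begin{theo}\label{TBvM}
Assume \textup{H1--H3}, and that $S_1,\dots,S_K$ are $\Q$-almost surely finite. Then
\[
\bigl\|\mathcal L_\Q\bigl(\Obs_n,(\theta_k^n)_{k\le K}\bigr)
-\mathcal L_\Q(\Obs_n)\otimes\gamma^{\otimes K}\bigr\|\longrightarrow0 .
\]
\end{theo}

Equivalently, the conditional law of $(\theta^n_k)_{k\le K}$ given $\Obs_n$
converges to $\gamma^{\otimes K}$ in total variation, in probability. The classical
stable convergence \cite{Jacod,JP} says that these variables are asymptotically
independent of any \emph{fixed} variable. Here they are asymptotically independent
of every function of the data, however it varies with $n$.

\begin{rem}
If $X$ is the sum of a standard Brownian motion and a compound Poisson process, H2
is necessary and sufficient for Theorem~\ref{TBvM} to hold for all $\Q$ and
$(S_k)$. Suppose that the jump law charges a Lebesgue null set $\mathcal N$ not
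containing $0$, and choose $\Q$ and $S_1$ so that $J_1\in\mathcal N$. The event
\[
\ol J{}^n_1-n^{-1/2}\bigl(\sqrt{U_1^n}\,N_1^{n,-}+\sqrt{1-U_1^n}\,N_1^{n,+}\bigr)\in\mathcal N
\]
has probability tending to one, but has probability zero under the product law.
\end{rem}

\section{Efficient estimators}\label{Sest}

The following estimators do not use the coefficients. The first is the threshold
estimator of \cite{Mancini}, with a fixed level. For a vanishing level under finite
activity, see \cite[Theorem 4.1]{CDG}.

\begin{prop}\label{Pthr}
Assume \textup{H1--H3}. The estimator $\widehat J^n$ is efficient in each of the
following cases, where $\widehat J^n_k=0$ if the increment described does not exist.
\begin{enumerate}
\item[(a)] For some $\varepsilon>0$, the $S_k$ are the successive times at which
$|\Delta X|>\varepsilon$, and $\widehat J^n_k$ is the $k$th increment with norm
greater than $\varepsilon$.
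\item[(b)] The process $X$ has $\Q$-almost surely infinitely many jumps, $J_k$ is
the $k$th largest in norm, and $\widehat J^n_k$ is the $k$th largest increment.
\end{enumerate}
\end{prop}

\begin{rem}
Suppose also that $\sup_{|y|\le M}(|c^X(y,\cdot)|^2\wedge1)$ is bounded by a
$\nu$-integrable function for each $M$. Let $f$ be of class $C^2$ with $f(0)=0$,
$\nabla f(0)=0$ and $\nabla^2f(x)=o(|x|)$ at $0$. By \cite[Theorem 5.1.2]{JP},
$\sqrt n\bigl(\sum_if(X_{(i+1)/n}-X_{i/n})-F\bigr)$ converges stably to $Z_f$.
Theorem~\ref{Tfunc} shows that this estimator is efficient, whatever the activity
of the jumps.
\end{rem}

The next result shows that both parts of Theorem~\ref{Tfunc} are sharp for powers
well below this range. Let $X=W+L$ be scalar, where $L$ is a symmetric pure jump
L\'evy process with L\'evy measure $\nu(dx)=|x|^{-1-\beta}dx$, $0<\beta<2$. Let
$\Q=\PP$ and $f(x)=|x|^p$ with $p>\beta$. Fix a smooth function $\chi$, equal to
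$1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and put $f_\delta=f\chi(\cdot/\delta)$.
For $\varepsilon_n=n^{-\varpi}$, set
\[
B_n(\delta)=n\E(f_\delta-f_{\varepsilon_n})(X_{1/n})-\int f_\delta\,d\nu,\qquad
\widehat F^n=\sum_{i=0}^{n-1}(f-f_{\varepsilon_n})(X_{(i+1)/n}-X_{i/n})-B_n(1).
\]
The correction $B_n(1)$ uses the law of $X$.

\begin{theo}\label{Tstable}
If $\beta<p\le1+\beta/2$, then $\sqrt n|\wt F^n-F|\to\infty$ in probability for
every sequence of estimators. If $p>1+\beta/2$ and $1/(2p-\beta)<\varpi<1/2$, then
$\sqrt n(\widehat F^n-F)$ converges stably to $Z_f$.
\end{theo}

\section{Proof section}\label{Sproof}

After some preliminaries, we prove Theorem~\ref{TBvM} in Section~\ref{SsBvM}, the
lower bounds in Section~\ref{Ssconv}, and the results on the estimators in
Section~\ref{Ssest}. Assumptions H1--H3 are in force. Constants $C$ may change from
line to line. We identify an integrable function with the measure it defines, and
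write $\Psi_\#g$ for the image of $g$ under $\Psi$.

Let $\xi=(W,\mu_0)$, where $\mu_0$ is the restriction of $\mu$ to
$[0,1]\times E_0$. We write $\xi_I$ for the increments of $\xi$ on a time interval
$I$. Let $\varphi_{s,t}(y)$ be the value at time $t$ of the solution of
\eqref{Emodel} \emph{without its last term}, started from $y$ at time $s$. It is a
function of $\xi_{(s,t]}$. For solutions depending on parameters we always take
jointly measurable versions \cite{SY}.

\begin{lem}\label{Lflow}
For $0\le s\le t\le1$,
\begin{align}
\E|\varphi_{s,t}(y)-y|^2&\le C(1+|y|^2)(t-s),\label{Eflow1}\\
\E|\varphi_{s,t}(y)-\varphi_{s,t}(y')-(y-y')|^2&\le C(t-s)|y-y'|^2.\label{Eflow2}
\end{align}
If $(s_n,y_n)\to(t,y)$ and $s_n\le t_n\le s_n+1/n$, then, in probability,
\begin{equation}\label{Eflow3}
\sqrt n\bigl(\varphi_{s_n,t_n}(y_n)-y_n-a(s_n,y_n)(W_{t_n}-W_{s_n})\bigr)\longrightarrow0 .
\end{equation}
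\end{lem}

\begin{proof}
The first two bounds follow from H1, the It\^o isometry and Gronwall's lemma. By
\eqref{Eflow1}, H1 and the isometry, the left side of \eqref{Eflow3} differs from
$\sqrt n\int_{s_n}^{t_n}\!\int_{E_0}c(y,u)\wt\mu(ds,du)$ by a term tending to $0$
in $L^2$. Let $B\subset E_0$ have finite measure. With probability tending to one,
there is no atom in $(s_n,t_n]\times B$, and the integral over $B$ then contributes
$O(n^{-1/2})$. The rest has second moment at most
$\int_{E_0\setminus B}|c(y,u)|^2\nu(du)$, which can be made arbitrarily small.
\end{proof}

\emph{Reduction to independent atoms.} Several statements below have the form
$\E[H\Xi_n]\to0$. Here the $\Xi_n$ are uniformly bounded, and $H\in L^1(\PP)$
vanishes unless $S_1,\dots,S_K$ are finite. Such a statement is preserved by sums
and $L^1$ limits in $H$.

Moving a set $B$ of finite measure from $E_0$ to $E_1$ replaces $b$ by
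$b-\int_Bc(\cdot,u)\nu(du)$, and preserves H1--H3. As $\nu$ is $\sigma$-finite, we
may therefore assume that $H$ vanishes unless the atoms of $\mu$ at times
$S_1,\dots,S_K$ have their marks in $E_1$. We next condition on the number of atoms
in $[0,1]\times E_1$ and label them in a uniformly random order. Finally, we split
$H$ according to the labels of $S_1,\dots,S_K$, and relabel.

We are left with the following \emph{reduced model}. There is a fixed number of
independent atoms $(\tau_j,\Lambda_j)$, with law $dt\otimes\nu|_{E_1}/\nu(E_1)$,
independent of $\xi$. The process $Y$ follows $\varphi$ between the times $\tau_j$,
and $\Delta Y_{\tau_j}=c(Y_{\tau_j-},\Lambda_j)$. We have $S_k=\tau_k$ for
$k\le K$, and $H$ vanishes unless $\Delta X_{\tau_k}\ne0$ for all $k\le K$.

\begin{lem}\label{Lexp}
Under $\Q$ and on $\{S_k<\infty\}$, the sequence $\theta^n_k$ is tight, and
\begin{align*}
\sqrt n(Y_{S_k-}-Y_{i_k/n})&=\sqrt{U_k^n}\,a(S_k,Y_{S_k-})N_k^{n,-}+o_\Q(1),\\
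\sqrt n(Y_{(i_k+1)/n}-Y_{S_k})&=\sqrt{1-U_k^n}\,a(S_k,Y_{S_k})N_k^{n,+}+o_\Q(1).
\end{align*}
The same holds in the reduced model, conditionally on the atoms.
\end{lem}

\begin{proof}
It suffices to prove the last assertion. Given the atoms, $N_k^{n,\pm}$ are
standard Gaussian. For large $n$, almost surely,
$Y_{S_k-}=\varphi_{i_k/n,S_k}(Y_{i_k/n})$ and
$Y_{(i_k+1)/n}=\varphi_{S_k,(i_k+1)/n}(Y_{S_k})$. In both formulas the starting
point is independent of the flow and converges almost surely. We conclude by
\eqref{Eflow3}, dominated convergence and the continuity of $a$.
\end{proof}

\subsection{Bernstein--von Mises property: Proof of Theorem~\ref{TBvM}}\label{SsBvM}

Lemma~\ref{Lpush} is the invariance property mentioned in the introduction. It is
used twice. Lemmas~\ref{Lllt} and~\ref{Lforget} show that a small perturbation of
$V$ is forgotten after many sampling steps. Lemma~\ref{Lone} treats the interval
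containing a jump. Proposition~\ref{Pone} combines these facts.

\subsubsection{Random maps close to the identity}

The deterministic part of the next lemma is a special case of known results on the
convergence in variation of image measures; see \cite{ABP}. We include a proof.

\begin{lem}\label{Lpush}
Let $e_n(x)$, $x\in\R^l$, be jointly measurable random fields with values in
$\R^l$, such that $e_n(0)\to0$ in probability. Assume that for each ball there is a
sequence $\epsilon_n\to0$ such that
$\E|e_n(x)-e_n(x')|^2\le\epsilon_n^2|x-x'|^2$ on that ball. Then, for every compact
set $\mathcal K\subset L^1(\R^l)$,
\[
\sup_{g\in\mathcal K}\|(\id+e_n)_\#g-g\|\longrightarrow0\qquad\text{in probability.}
\]
\end{lem}

\begin{proof}
Taking images does not increase the variation norm. It is therefore enough to treat
a single continuous $g$ with compact support. Let $\chi$ be smooth, compactly
supported and equal to $1$ on the support of $g$. We may replace $e_n$ by
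$\chi e_n$.

The field $v_n=\chi(e_n-e_n(0))$ satisfies $\E\|v_n\|_{L^2}^2\le C\epsilon_n^2$, and
\[
\E\|v_n(\cdot+h)-v_n\|^2_{L^2}\le C\epsilon_n^2|h|^2\qquad\text{for }|h|\le1 .
\]
By Fatou's lemma, almost surely its difference quotients in each coordinate
direction are bounded in $L^2$ along a subsequence. Weak compactness gives
$v_n\in W^{1,2}$ and $\E\|\nabla v_n\|^2_{L^2}\le C\epsilon_n^2$. Hence
$\|\chi e_n\|_{W^{1,2}}\to0$ in probability. It remains to show that
$\|(\id+v)_\#g-g\|\to0$ as $\delta\to0$, uniformly over deterministic maps $v$ with
$\|v\|_{W^{1,2}}\le\delta^2$.

We use the following inequality \cite{Haj}. For $v\in W^{1,2}(\R^l)$ there is
$u\ge0$ with $\|u\|_{L^2}\le C\|\nabla v\|_{L^2}$ such that
\[
|v(x)-v(x')|\le|x-x'|\,(u(x)+u(x'))
\]
for all $x,x'$ outside a null set. Let $B$ be the set
$\{u\le\delta,\ |v|\le\delta\}$ with this null set removed. The complement of $B$
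has measure at most $C\delta^2$. By Kirszbraun's theorem, followed by projection on
a ball, $v|_B$ extends to a $2\delta$-Lipschitz map $\ol v$ on $\R^l$ with
$|\ol v|\le\delta$.

For $\delta<1/2$, the map $\Psi=\id+\ol v$ is a bi-Lipschitz bijection of $\R^l$,
and $(1-2\delta)^l\le|\det\nabla\Psi|\le(1+2\delta)^l$ almost everywhere. The
change of variables formula gives
\[
\|(\id+v)_\#g-g\|\le C\delta^2\sup|g|
+\int\bigl|g(x)-g(\Psi(x))\,|\det\nabla\Psi(x)|\bigr|\,dx .
\]
This tends to $0$ uniformly in $v$, since $g$ is uniformly continuous with compact
support.
\end{proof}

\subsubsection{Forgetting a perturbation of the hidden component}

In this part $q\ge1$, and $(s_n,y_n)\to(t,y)$ with $t<1$. We put $A=a(t,y)$ and
$A^+=A^*(AA^*)^{-1}$, so that $AA^+=I_m$. The next proof averages over a finite
dimensional family of Cameron--Martin shifts, in the manner of Davydov's
superstructure method \cite{DLS}.

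\begin{lem}\label{Lllt}
The law of $\sqrt n(\varphi_{s_n,s_n+1/n}(y_n)-y_n)$ converges in variation to
$\mathcal N(0,AA^*)$.
\end{lem}

\begin{proof}
Put $t_n=s_n+1/n$ and $G_n=\sqrt n(W_{t_n}-W_{s_n})$. For $h\in\R^m$, let $Y^h$
solve on $[s_n,t_n]$ the equation defining $\varphi_{s_n,\cdot}(y_n)$, with the
additional drift $\sqrt n\,a(s,Y^h_s)A^+h$. Define $\zeta_n$ and $e_n$ by
\[
\zeta_n(h)=\sqrt n(Y^h_{t_n}-y_n)=AG_n+h+e_n(h).
\]
By \eqref{Eflow3}, $e_n(0)\to0$ in probability. For $h,h'$ in a fixed ball and
$s\in[s_n,t_n]$, Gronwall's lemma gives
\[
\E|Y^h_s-y_n|^2\le C/n,\qquad\E|Y^h_s-Y^{h'}_s|^2\le C|h-h'|^2/n .
\]
The factor $\sqrt n$ in the drift is absorbed here by the Cauchy--Schwarz
inequality, since the interval has length $1/n$. Subtracting the two equations, we
get
\[
e_n(h)-e_n(h')=n\int_{s_n}^{t_n}\bigl(a(s,Y^{h'}_s)-A\bigr)A^+(h-h')\,ds+\varrho_n,
\]
where $\E|\varrho_n|^2\le Cn\int_{s_n}^{t_n}\E|Y^h_s-Y^{h'}_s|^2ds\le C|h-h'|^2/n$.
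Moreover $\E|a(s,Y^{h'}_s)-A|^2\to0$ uniformly in $s$ and $h'$. So
Lemma~\ref{Lpush} applies to $e_n$.

Let $\mathcal E(h,z)=\exp(-A^+h\cdot z-|A^+h|^2/2)$. By Girsanov's theorem, for
Borel $|\Phi|\le1$ and every $h$,
\[
\E\Phi(\zeta_n(0))=\E[\Phi(\zeta_n(h))\mathcal E(h,G_n)],\qquad
\E\Phi(AG_n)=\E[\Phi(AG_n+h)\mathcal E(h,G_n)].
\]
Integrate both identities over $h\in[0,1]^m$. With
$g_z=\mathcal E(\cdot,z)1_{[0,1]^m}$, we obtain
\[
|\E\Phi(\zeta_n(0))-\E\Phi(AG_n)|\le\E\|(\id+e_n)_\#g_{G_n}-g_{G_n}\| .
\]
The map $z\mapsto g_z$ is continuous into $L^1$, and $G_n$ is standard Gaussian.
Hence the norm on the right tends to $0$ in probability. It is bounded by
$2\|g_{G_n}\|$, which is integrable with a law not depending on $n$. Its
expectation therefore tends to $0$.
\end{proof}

For an integer $L\ge1$, let $\kappa^{n,L}_s(y)$ be the law of
\begin{equation}\label{Ekappa}
\bigl((\varphi^X_{s,s+j/n}(y))_{1\le j\le L},\ \varphi^V_{s,s+L/n}(y)\bigr).
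\end{equation}
The intermediate values of the hidden component do not appear in this vector.

\begin{lem}\label{Lforget}
If $y_n'=y_n+(0,w_n/\sqrt n)$ with $w_n\in\R^q$ and $|w_n|\le M$, then
\[
\limsup_{n\to\infty}\|\kappa^{n,L}_{s_n}(y_n)-\kappa^{n,L}_{s_n}(y_n')\|
\le|A^+|\,M/\sqrt L .
\]
\end{lem}

\begin{proof}
Let $G=(G_1,\dots,G_L)$ be standard Gaussian in $(\R^r)^L$. For each $j\le L$,
$\varphi_{s_n,s_n+j/n}(y_n)\to y$ in probability. By Lemma~\ref{Lllt} and the
Markov property, the conditional law of each rescaled increment, given the previous
ones, tends in variation to $\mathcal N(0,AA^*)$, in probability. So the joint law
of the $L$ rescaled increments tends in variation to that of $(AG_j)_{j\le L}$.

It follows that $\kappa^{n,L}_{s_n}(y_n)$ is within $o(1)$ of the law of
$\Gamma_n(y_n,G)$. Here $\Gamma_n(y,G)$ is the vector \eqref{Ekappa} with
$y+A(G_1+\dots+G_j)/\sqrt n$ in place of $\varphi_{s,s+j/n}(y)$. The same holds for
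$y_n'$.

Let $h_n=A^+(0,w_n)$. Since $Ah_n=(0,w_n)$ has no $X$ component,
\[
\Gamma_n(y_n',G)=\Gamma_n\bigl(y_n,(G_j+h_n/L)_{j\le L}\bigr).
\]
A translation by a vector $z$ moves the standard Gaussian law by at most $|z|$ in
variation. Here $|z|=|h_n|/\sqrt L$.
\end{proof}

\subsubsection{The case of one jump}

We work in the reduced model and freeze all the atoms but one, with distinct frozen
times. The remaining atom $(\tau,\Lambda)$ is independent of $\xi$. We allow it to
have law $dt\otimes\rho$ for any probability $\rho\ll\nu|_{E_1}$. Put
\[
i=\lfloor n\tau\rfloor,\quad s_n=\frac in,\quad t_n=\frac{i+1}n,\quad
\Omega_*=\{\Delta X_\tau\ne0\},\quad\eta_*=\eta(Y_{\tau-},\Lambda).
\]
Let $\theta^n$ be the triple associated with $\tau$. When $q=0$, we take $E'$ to be
a single point. A \emph{centred test function} is a Borel function $\Phi(z,\theta)$
such that $|\Phi|\le1$ and $\int\Phi(z,\theta)\gamma(d\theta)=0$ for all $z$.

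For fixed $\ell$, with probability tending to one, the interval
$[s_n,s_n+\ell/n]$ lies in $[0,1]$ and contains no frozen time. This event depends
only on $i$, and we neglect its complement.

\begin{lem}\label{Lone}
Let $D_n=(i,\xi_{[0,s_n]},X_{t_n},\eta_*)$. Then
$\E[1_{\Omega_*}\Phi(D_n,\theta^n)]\to0$, uniformly over centred test functions.
\end{lem}

\begin{proof}
Let $Y^\circ$ be the solution obtained by deleting the atom $(\tau,\Lambda)$. It is
adapted to $\mathcal G_t=\sigma(\xi_{[0,t]})$ and coincides with $Y$ on $[0,\tau)$.
By H2 and H3(ii), for each $y=(x',v')$ the law of
$(x'+c^X(y,\Lambda),\eta(y,\Lambda))$, restricted to $\{c^X(y,\Lambda)\ne0\}$, has
a density $g(y;x,e)$ with respect to $dx\,\pi(de)$. We choose it jointly measurable
and put $g_t=g(Y^\circ_{t-};\cdot,\cdot)$. Thus $g_\tau$ is the density of
$(X_\tau,\eta_*)$ on $\Omega_*$, given $(\tau,\xi)$. Its mass is at most $1$.

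\emph{Step 1: the evolution after the jump.} Fix an irrational $t$, a point
$y=(x',v')$ and $e\in E'$. With $t_n=(\lfloor nt\rfloor+1)/n$, define
\[
\Psi_n^{t,y,e}(x)=\varphi^X_{t,t_n}\bigl(x,\ v'+\psi(y,x-x',e)\bigr).
\]
The argument of $\varphi^X_{t,t_n}$ is a locally Lipschitz function of $x$. By
\eqref{Eflow1} and \eqref{Eflow2}, Lemma~\ref{Lpush} applies to
$\Psi_n^{t,y,e}-\id$. Whenever $g(y;\cdot,e)$ is integrable, we get
\[
\E\bigl\|(\Psi_n^{t,y,e})_\#g(y;\cdot,e)-g(y;\cdot,e)\bigr\|\longrightarrow0 .
\]
This expectation is at most $2\|g(y;\cdot,e)\|$.

On $\Omega_*$ we have $X_{t_n}=\Psi_n^{\tau,Y_{\tau-},\eta_*}(X_\tau)$. Moreover
$Y^\circ_{t-}$ is independent of $\varphi_{t,t_n}$. Integrate the last display in
$e$, then against the law of $Y^\circ_{t-}$, then in $t$. By dominated convergence,
the expected variation distance between $g_\tau$ and the law of $(X_{t_n},\eta_*)$
on $\Omega_*$, given $(\tau,\xi)$, tends to $0$. Since $i$, $\xi_{[0,s_n]}$ and
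$\theta^n$ are functions of $(\tau,\xi)$, we obtain, uniformly in $\Phi$,
\begin{equation}\label{Estep1}
\E[1_{\Omega_*}\Phi(D_n,\theta^n)]
=\E\int\Phi(i,\xi_{[0,s_n]},x,e,\theta^n)\,g_\tau(x,e)\,dx\,\pi(de)+o(1).
\end{equation}

\emph{Step 2: the evolution before the jump.} Put
$g^n_j=n\int_{j/n}^{(j+1)/n}\E[g_s\mid\mathcal G_{j/n}]\,ds$. For
$j=\lfloor nt\rfloor$,
\[
\E\|g_t-g^n_j\|\le\E\bigl\|g_t-\E[g_t\mid\mathcal G_{j/n}]\bigr\|
+n\int_{j/n}^{(j+1)/n}\E\|g_t-g_s\|\,ds .
\]
The first term tends to $0$ for every $t>0$ by martingale convergence, because
$g_t$ is $\mathcal G_{t-}$-measurable. The second tends to $0$ in $L^1(dt)$ by
continuity of translations in $L^1$. Hence $\E\|g_\tau-g^n_i\|\to0$, and we may
replace $g_\tau$ by $g^n_i$ in \eqref{Estep1}.

Now $g^n_i$ is a function of $(i,\xi_{[0,s_n]})$. The triple $\theta^n$ is
independent of this pair and has law exactly $\gamma$. As $\Phi$ is centred, the
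resulting expectation vanishes.
\end{proof}

For $\ell\ge1$, put $r_n=s_n+\ell/n$ and
\[
D_{n,\ell}=\bigl(i,\ \xi_{[0,s_n]},\ \xi_{(r_n,1]},\
(X_{(i+j)/n})_{1\le j\le\ell},\ V_{r_n}\bigr).
\]

\begin{prop}\label{Pone}
For an integrable function $H$ of $(\tau,\Lambda,\xi)$, let
\[
\delta_{n,\ell}(H)=\sup_\Phi\bigl|\E[H1_{\Omega_*}\Phi(D_{n,\ell},\theta^n)]\bigr|,
\]
the supremum being over centred test functions. If $q=0$, then
$\delta_{n,1}(H)\to0$. If $q\ge1$, then
$\lim_{\ell\to\infty}\limsup_{n\to\infty}\delta_{n,\ell}(H)=0$.
\end{prop}

\begin{proof}
We first reduce to $H=1$. Each $\delta_{n,\ell}$ is a seminorm bounded by the $L^1$
norm. By density, we may take $H=1_B(\Lambda)H'(\tau,\xi)$. Here $H'$ is a bounded
continuous function of $\tau$, of finitely many values of $W$, and of the values of
$\mu_0$ on finitely many sets of finite intensity. Let $H'_n$ be obtained by
replacing $\tau$ by $s_n$ and setting the increments of $\xi$ on $(s_n,r_n]$ to
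zero. For fixed $\ell$, $H'_n\to H'$ in $L^1$. Since $H_n'$ is a bounded function
of $D_{n,\ell}$, it can be absorbed in $\Phi$. The factor $1_B(\Lambda)$ is absorbed
by replacing $\rho$ by $\rho(\cdot\mid B)$.

So let $H=1$. Given $(\tau,\Lambda,\xi_{[0,r_n]})$, the law of $\xi_{(r_n,1]}$
depends only on $i$. This variable can therefore be integrated out of $\Phi$, which
remains centred. If $q=0$ and $\ell=1$, Lemma~\ref{Lone} now gives the result.

Let $q\ge1$ and $L=\ell-1\ge1$. Given $(\tau,\Lambda,\xi_{[0,t_n]})$, the vector
$((X_{(i+j)/n})_{2\le j\le\ell},V_{r_n})$ has law $\kappa^{n,L}_{t_n}(Y_{t_n})$.
The expectation to be bounded is thus
\begin{equation}\label{Ekernel}
\E\Bigl[1_{\Omega_*}\int\Phi(i,\xi_{[0,s_n]},X_{t_n},z,\theta^n)\,
\kappa^{n,L}_{t_n}(Y_{t_n})(dz)\Bigr].
\end{equation}
Introduce the following function of $D_n$:
\[
\ol Y_n=\bigl(X_{t_n},\ V_{s_n}+\psi(Y_{s_n},X_{t_n}-X_{s_n},\eta_*)\bigr).
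\]
If $Y_{t_n}$ is replaced by $\ol Y_n$, the integral in \eqref{Ekernel} becomes a
centred test function of $(D_n,\theta^n)$. Its expectation on $\Omega_*$ then tends
to $0$ uniformly, by Lemma~\ref{Lone}. Hence
\[
\limsup_n\delta_{n,\ell}(1)\le\limsup_n\E\bigl[1_{\Omega_*}
\|\kappa^{n,L}_{t_n}(Y_{t_n})-\kappa^{n,L}_{t_n}(\ol Y_n)\|\bigr].
\]

Write $\ol Y_n=Y_{t_n}+(0,w_n/\sqrt n)$. On $\Omega_*$ we have
$V_\tau=V_{\tau-}+\psi(Y_{\tau-},\Delta X_\tau,\eta_*)$. Lemma~\ref{Lexp} and the
local Lipschitz property of $\psi(\cdot,\cdot,\eta_*)$ show that
$w_n1_{\Omega_*}$ is tight. Also $(t_n,Y_{t_n})\to(\tau,Y_\tau)$ almost surely.
Apply Lemma~\ref{Lforget} path by path, along the indices $n$ with $|w_n|\le M$,
and then the reverse Fatou lemma. This gives
\[
\limsup_n\delta_{n,\ell}(1)\le2\limsup_n\PP(\Omega_*,\,|w_n|>M)
+\E\Bigl[2\wedge\frac{M\,|a(\tau,Y_\tau)^+|}{\sqrt{\ell-1}}\Bigr].
\]
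Let $\ell\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TBvM}]
Let $H=d\Q/d\PP$, and let $\Phi^n(o,\theta_1,\dots,\theta_K)$ be any Borel
functions bounded by $1$. Let $\Phi^n_k$ be obtained by integrating $\Phi^n$
against $\gamma$ in $\theta_{k+1},\dots,\theta_K$. By telescoping, it suffices to
show that, for each $k\le K$,
\begin{equation}\label{Etel}
\E\bigl[H\,(\Phi^n_k-\Phi^n_{k-1})(\Obs_n,\theta^n_1,\dots,\theta^n_k)\bigr]
\longrightarrow0 .
\end{equation}
Pass to the reduced model, and condition on all the atoms except
$(\tau,\Lambda)=(\tau_k,\Lambda_k)$. Then $H=H1_{\Omega_*}$. Take $\ell=1$ if
$q=0$, and any fixed $\ell$ otherwise. For large $n$ we have $\ell_n\ge\ell$.

The path of $Y$ on $[0,s_n]$ is a function of $(i,\xi_{[0,s_n]})$. Its path on
$[r_n,1]$ is a function of $(i,Y_{r_n},\xi_{(r_n,1]})$. Therefore, outside the
event neglected above, $\Obs_n$ and $(\theta^n_j)_{j<k}$ are functions of
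$D_{n,\ell}$. So $(\Phi^n_k-\Phi^n_{k-1})/2$ defines a centred test function of
$(D_{n,\ell},\theta^n_k)$. By Proposition~\ref{Pone}, the conditional expectation
corresponding to \eqref{Etel} tends to $0$ for almost every value of the frozen
atoms. It is dominated by twice the conditional expectation of $|H|$, and
\eqref{Etel} follows.
\end{proof}

\subsection{Proof of the convolution theorems}\label{Ssconv}

From now on $\ell_n=\lceil n^{1/4}\rceil$. The next lemma replaces the actual error
of $\ol J{}^n$ by the variable $Z$ of the extended space.

\begin{lem}\label{Ltransfer}
Fix $K$. Let $R_n$ be measurable functions of $\Obs_n$ with values in $\R^l$, and
let $B$ be an $\F$-measurable $l\times dK$ matrix. For every bounded
$\F$-measurable $H$ and every bounded Lipschitz function $g$,
\[
\E_\Q\bigl[H\,g\bigl(R_n+B\sqrt n(\ol J{}^n_k-J_k)_{k\le K}\bigr)\bigr]
-\wt\E\bigl[H\,g\bigl(R_n+B(Z_k)_{k\le K}\bigr)\bigr]\longrightarrow0 .
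\]
\end{lem}

\begin{proof}
By linearity and a change of $\Q$, we may take $H=1$. We may also condition on the
set of indices $k\le K$ with $S_k<\infty$, and discard the other indices. Put
$v(\theta)=(\sqrt{U_k}N_k^-,\sqrt{1-U_k}N_k^+)_{k\le K}$. By Lemma~\ref{Lexp},
there is an $\F$-measurable matrix $B'$ such that
\[
B(Z_k)_{k\le K}=B'v(\theta),\qquad
B\sqrt n(\ol J{}^n_k-J_k)_{k\le K}=B'v(\theta^n)+o_\Q(1).
\]
We must compare $\E_\Q\,g(R_n+B'v(\theta^n))$ with $\wt\E\,g(R_n+B'v(\theta))$. If
$B'$ takes finitely many values, their difference tends to $0$ by
Theorem~\ref{TBvM}, applied under $\Q$ conditioned on each value. In general we
approximate $B'$ in probability by such matrices. The error is small uniformly in
$n$, because $g$ is bounded Lipschitz and $v(\theta^n)$ is tight.
\end{proof}

We use two standard facts. The first is Anderson's inequality \cite{And}. If
$\zeta$ is a centred Gaussian vector and $g\ge0$ has convex symmetric superlevel
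sets, then $\E g(\zeta+z)\le\E g(\zeta)$ for all $z$.

The second is Prokhorov's theorem in its stable form. Let $\omega$ be the identity
map of $\Omega$. Suppose that $(R_n)$ is tight and that $\theta$ is independent of
$(\omega,R_n)$ for each $n$. Along a subsequence, $(\omega,\theta,R_n)$ converges in
law to some $(\omega,\theta,R)$, with $\theta$ independent of $(\omega,R)$. Since
the law of $(\omega,\theta)$ is fixed, the convergence is joint with any measurable
function of $(\omega,\theta)$.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Let $R_n=\sqrt n(\wt J^n-\ol J{}^n)$. For each $K$, its first $K$ components are
functions of $\Obs_n$. By Lemma~\ref{Ltransfer}, for bounded $H$ and any bounded
Lipschitz $g$ depending on finitely many components,
\begin{equation}\label{Ekey}
\E_\Q\bigl[H\,g(\sqrt n(\wt J^n-J))\bigr]=\wt\E[H\,g(Z+R_n)]+o(1).
\end{equation}

(i) The sequence $R_n$ is tight by Lemma~\ref{Lexp}, and is $\F$-measurable.
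Extract a subsequence as above, and pass to the limit in \eqref{Ekey}.

(ii) Let $\mathcal C\subset(\R^d)^K$ be nonempty, closed, convex and symmetric.
Apply \eqref{Ekey} to $g_\epsilon=(1-\mathrm{dist}(\cdot,\mathcal C)/\epsilon)_+$,
and use Anderson's inequality conditionally on $(\F,U)$. We obtain
\[
\limsup_n\Q\bigl(\sqrt n(\wt J^n_k-J_k)_{k\le K}\in\mathcal C\bigr)
\le\wt\E\,g_\epsilon((Z_k)_{k\le K}).
\]
Let $\epsilon\to0$, take $\mathcal C=\{w\le t\}$, pass to complements, and
integrate in $t$ using Fatou's lemma.

(iii) If $R_n\to0$ in probability, \eqref{Ekey} gives stable convergence to $Z$.
Conversely, suppose that the limit law is that of $Z$. Then $R_n$ is tight, and for
any limit point $R$ the variable $Z+R$ has the law of $Z$. For a centred Gaussian
vector $\zeta$ with covariance $\Gamma$,
\[
\E e^{-|\zeta+z|^2}=e^{-z^*(I+2\Gamma)^{-1}z}\,\E e^{-|\zeta|^2}.
\]
Apply this to the first $K$ components, conditionally on $(\F,U,R)$. Equality of
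the laws forces $R_1=\dots=R_K=0$. As $K$ is arbitrary, $R_n\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfunc}]
Fix $K$ and write $F=\sum_{k\le K}f(J_k)+F_n^{\rm out}+F_n^{\rm in}$. The term
$F_n^{\rm out}$ collects the jumps outside the closure of $I_n$, and is a function
of $\Obs_n$.

We claim that $\sqrt nF_n^{\rm in}\to0$ in probability. As before, discard the
indices with $S_k=\infty$, pass to the reduced model and condition on the atoms.
Then $I_n$ is deterministic, and for large $n$ only atoms of $\mu_0$ contribute to
$F_n^{\rm in}$. On $\{\sup_t|Y_t|\le M\}$,
\[
|F_n^{\rm in}|\wedge1\le\int_{I_n}\!\int_{E_0}
\bigl(|f(c^X(Y_{s-},u))|\wedge1\bigr)1_{|Y_{s-}|\le M}\,\mu(ds,du)
\quad\text{almost surely.}
\]
By \eqref{Ef}, the right side has expectation at most $C_MK\ell_n/n=o(n^{-1/2})$.
This proves the claim.

The variable
$R_{n,K}=\sqrt n\bigl(\wt F^n-F_n^{\rm out}-\sum_{k\le K}f(\ol J{}^n_k)\bigr)$ is a
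function of $\Obs_n$. By the claim and Taylor's formula,
\[
\sqrt n(\wt F^n-F)=R_{n,K}+\sum_{k\le K}\nabla f(J_k)\cdot\sqrt n(\ol J{}^n_k-J_k)+o_\Q(1).
\]
Put $Z_f^K=\sum_{k\le K}\nabla f(J_k)\cdot Z_k$. Lemma~\ref{Ltransfer} gives, for
each fixed $K$,
\begin{equation}\label{Ekey2}
\E_\Q\bigl[H\,g(\sqrt n(\wt F^n-F))\bigr]=\wt\E[H\,g(Z_f^K+R_{n,K})]+o(1).
\end{equation}

(i) Take $H=1_{\Sigma_f=\infty}$ and $g=(1-\mathrm{dist}(\cdot,[-M,M]))_+$. By
Anderson's inequality,
\[
\limsup_n\Q\bigl(\Sigma_f=\infty,\ \sqrt n|\wt F^n-F|\le M\bigr)
\le\wt\E[1_{\Sigma_f=\infty}\,g(Z_f^K)].
\]
Let $\alpha_k$ be the $k$th term of $\Sigma_f$. Given $(\F,U)$, the variable
$Z_f^K$ is centred Gaussian with variance at least
$\sum_{k\le K}\min(U_k,1-U_k)\alpha_k$. On $\{\Sigma_f=\infty\}$ this sum tends to
infinity almost surely, by the three series theorem. The right side therefore tends
to $0$ as $K\to\infty$.

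(ii) By (i), $\Sigma_f<\infty$, so $Z_f^K\to Z_f$ almost surely. Pass to a
subsequence along which $\sqrt n(\wt F^n-F)$ converges stably to some $\wt Z$. For
each $K$, the sequence $(R_{n,K})_n$ is tight. Taking a limit point in
\eqref{Ekey2}, we get a variable $R^K$ such that $\theta$ is independent of
$(\omega,R^K)$ and $(\omega,Z_f^K+R^K)$ has the law of $(\omega,\wt Z)$. This
identity in law shows that $(R^K)_K$ is tight. Take a limit point $R$ as
$K\to\infty$. Then $\theta$ is independent of $(\omega,R)$, and $(\omega,Z_f+R)$
has the law of $(\omega,\wt Z)$.
\end{proof}

\subsection{Study of the estimators: Proofs of Proposition~\ref{Pthr} and
Theorem~\ref{Tstable}}\label{Ssest}

\begin{proof}[Proof of Proposition~\ref{Pthr}]
Spheres are Lebesgue null. By H2 and the compensation formula, almost surely no
jump has norm $\varepsilon$, and no jump has the same norm as an earlier one.

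Fix a c\`adl\`ag path and finitely many of its jump times. For large $n$ they lie
in distinct sampling intervals, and the corresponding increments converge to the
jumps. The upper limit of the largest norm of the other increments is at most the
largest norm of the other jumps. Apply this to the jumps of norm greater than
$\varepsilon$ in case (a), and to the $k$ largest jumps in case (b). In both cases,
almost surely $\widehat J^n_k=\ol J{}^n_k$ for large $n$. We conclude by
Theorem~\ref{Tmain}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstable}]
Assumptions H1--H3 and \eqref{Ef} hold, and $\Sigma_f=2p^2\sum_k|J_k|^{2p-2}$. This
Poisson sum is almost surely finite if $2p-2>\beta$, and almost surely infinite
otherwise. Theorem~\ref{Tfunc}(i) gives the first assertion.

Let $p>1+\beta/2$. Fix $\delta\in(0,1)$, take $n$ so large that
$\varepsilon_n<\delta$, and put $g=f_\delta-f_{\varepsilon_n}$. With
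$\Delta_i=X_{(i+1)/n}-X_{i/n}$, we have $\widehat F^n-F=A_1+A_2+A_3$, where
\begin{align*}
A_1&=\sum_i(f-f_\delta)(\Delta_i)-\sum_{s\le1}(f-f_\delta)(\Delta X_s),\\
A_2&=\sum_ig(\Delta_i)-\sum_{s\le1}f_\delta(\Delta X_s)-B_n(\delta),\qquad
A_3=B_n(\delta)-B_n(1).
\end{align*}

For large $n$, only the finitely many intervals containing a jump of size greater
than $\delta/2$ contribute to $A_1$. By Taylor's formula and
Lemma~\ref{Ltransfer}, $\sqrt nA_1$ converges stably to
$\sum_k(f-f_\delta)'(J_k)Z_k$. This tends to $Z_f$ in probability as $\delta\to0$,
since $|f_\delta'(x)|\le C|x|^{p-1}1_{|x|\le2\delta}$.

The function $h=f_1-f_\delta$ is smooth, with compact support not containing $0$.
If $\mathcal A$ is the generator of $X$, then
$|A_3|=|n\E h(X_{1/n})-\mathcal Ah(0)|\le\sup|\mathcal A^2h|/n$.

The term $A_2$ is a sum of $n$ independent centred copies of
$g(X_{1/n})-\sum_{s\le1/n}f_\delta(\Delta X_s)$. We combine the Gaussian Poincar\'e
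inequality with the Poisson one \cite[Theorem 18.7]{LP}. The latter bounds the
variance of a square integrable functional by the expected square of its change
when one atom is added, integrated against the intensity. We get
\[
n\E A_2^2\le n\E g'(X_{1/n})^2
+n\E\int\bigl(g(X_{1/n}+x)-g(X_{1/n})-g(x)-f_{\varepsilon_n}(x)\bigr)^2\nu(dx).
\]
Choose $\alpha$ with $\beta/2<\alpha<\min(1,p-1)$, and put $\lambda=p-1-\alpha>0$.
By scaling, $\sup|g|$, $\sup|g'|$ and the $\alpha$-H\"older constant of $g'$ are at
most $C\delta^\lambda$. Also $g$ vanishes on $[-\varepsilon_n,\varepsilon_n]$. Hence
\begin{align*}
|g'(z)|&\le C\delta^\lambda(|z|\wedge1)^\alpha1_{|z|>\varepsilon_n},\\
|g(z+x)-g(z)-g(x)|&\le C\delta^\lambda(|z|\wedge1)(|x|\wedge1)^\alpha .
\end{align*}
The tail bound $\PP(|L_{1/n}|>x)\le Cx^{-\beta}/n$ and the inequality
$2\alpha>\beta$ give $\E(|X_{1/n}|\wedge1)^2\le C/n$ and
\[
\E\bigl[(|X_{1/n}|\wedge1)^{2\alpha}1_{|X_{1/n}|>\varepsilon_n}\bigr]
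\le\PP(2|W_{1/n}|>\varepsilon_n)+\E(2|L_{1/n}|\wedge1)^{2\alpha}\le C/n,
\]
where we used $\varpi<1/2$. Finally, $\int(|x|\wedge1)^{2\alpha}\nu(dx)<\infty$ and
$n\int f_{\varepsilon_n}^2d\nu\le Cn\varepsilon_n^{2p-\beta}\to0$. Therefore
$\limsup_nn\E A_2^2\le C\delta^{2\lambda}$, with $C$ independent of $\delta$.
Letting $n\to\infty$ and then $\delta\to0$ completes the proof.
\end{proof}

\end{document}
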